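\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title[Graded modules of small multiplicity]{Quiver Grassmannians associated with graded modules of small multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cerulli Irelli computed the Euler characteristic of the quiver Grassmannians of a graded representation whose weight spaces are lines. We extend the computation to weight spaces of dimension two, with arbitrary matrices. The fixed locus of the torus then has a cell decomposition, indexed by the independent sets of explicit graphs. More generally, we obtain a positive count under bounds imposed only at the branch points of the quiver of weights: dimension at most two for those on a cycle, and at most three for the others. Both bounds are optimal. If either is raised by one, every integer occurs as an Euler characteristic.
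\end{abstract}

\maketitle

\subsection*{Keywords} Quiver Grassmannians, Euler characteristic, torus actions, Schubert varieties, independent sets.

\section{Introduction and main results}

The quiver Grassmannian $Gr_\be(M)$ parametrizes the subrepresentations of dimension vector $\be$ of a quiver representation $M$. Its Euler characteristic $\chi_\be(M)$ is of interest in the theory of cluster algebras. Since every projective variety is a quiver Grassmannian \cite{Re}, a positive formula for $\chi_\be(M)$ needs some hypothesis on $M$.

Cerulli Irelli \cite[Theorem~1]{CI} proved that if $M$ has a grading with one--dimensional weight spaces, then $\chi_\be(M)$ is the number of coordinate subrepresentations of dimension vector $\be$. Haupt \cite{Ha} iterated the gradings and treated tree and band modules. Jun and Sistko \cite{JS} studied the representations for which this iteration ends with one--dimensional weight spaces; see also \cite{Ri}. Apart from band modules, the resulting formulas count isolated fixed points. By other methods, cell decompositions are known for indecomposable representations of Dynkin and affine quivers, and the odd cohomology is known to vanish for rigid representations \cite{LW,CEFR}.

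Here we ask how large the weight spaces may be, for an arbitrary quiver and without rigidity. We show that dimension two is always allowed, and that larger dimensions are allowed at weights of certain kinds (theorem~\ref{Thm:Main}). The fixed points are no longer isolated, and $M$ need not have a basis in which its matrices are monomial. Nevertheless $\chi_\be(M)$ still counts subsets of a basis, and it is positive whenever $Gr_\be(M)$ is non--empty. In dimension two the count has a simple closed form (theorem~\ref{Thm:Two}). The bounds on the dimensions cannot be improved (theorem~\ref{Thm:Sharp}).

The passage to the fixed locus is taken from \cite{CI,Ha}. We then remove the weights one at a time, in such a way that the fibres of each projection are Schubert varieties or pairs of points. This is analogous to the recursive computation of the standard monomials of a finite set of points \cite{CM}. Our treatment of two--dimensional weight spaces uses the dual discriminator of \cite{FP} and the ``0/1/all'' constraints of \cite{CCJ}; we reprove the facts that we need about them. The indexing of the cells is modelled on the description of median graphs by posets with conflicts \cite{BC}. Weight spaces of dimension two also occur in the toric computations of \cite{PT,GKY}, where the fixed components are products of projective lines.

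We fix notation in section~\ref{Sec:Graded} and state the three theorems in sections~\ref{Sec:Main}--\ref{Sec:Sharp}. Section~\ref{Sec:Explicit} contains an application. The proofs follow in the same order.

\subsection{Graded representations}\label{Sec:Graded}
Let $Q=(Q_0,Q_1)$ be a finite quiver; loops and multiple arrows are allowed. Representations are complex and finite--dimensional, and varieties carry their reduced structure. The \emph{valence} of a vertex is the number of arrows incident with it, a loop being counted twice. A \emph{cycle} means a cycle of the underlying graph, possibly of length one or two. We write $[1,n]=\{1,\dots,n\}$.

A \emph{grading} of a $Q$--representation $M$ consists of decompositions $M(i)=\bigoplus_{n\in\ZZ}M(i,n)$ and of integers $d(a)$, $a\in Q_1$, such that
$$
M(a)M(j,n)\subset M(i,n+d(a))\qquad\text{for every arrow }a:j\rightarrow i .
$$
A \emph{weight} is a pair $(i,n)$ with $M(i,n)\neq0$, and $\dim M(i,n)$ is its \emph{multiplicity}. The weights are the vertices of a quiver $\hat Q$. It has an arrow $(j,n)\rightarrow(i,n+d(a))$ for every $a:j\rightarrow i$ which is non--zero on $M(j,n)$. The spaces $M(i,n)$ form a $\hat Q$--representation $\hat M$.

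Let $\lambda\in\CC^\ast$ act on $M(i,n)$ by $\lambda^n$. This induces an action on $Gr_\be(M)$ whose fixed points are the subrepresentations of $\hat M$. Hence, as in \cite{CI,Ha},
\begin{equation}\label{Eq:Local}
\chi_\be(M)=\sum_{\bff\mapsto\be}\chi_\bff(\hat M),
\end{equation}
where $\bff\mapsto\be$ means that $\sum_nf_{(i,n)}=e_i$ for all $i$. A torus acting on a non--empty projective variety has a fixed point. So $Gr_\be(M)$ is non--empty if and only if one of these $Gr_\bff(\hat M)$ is.

\subsection{The main result}\label{Sec:Main}
The hypotheses of \cite[Theorem~1]{CI} say exactly that $M$ has a grading in which all multiplicities are one. We weaken them as follows. Let $\hat Q^+$ be the full subquiver of $\hat Q$ on the weights of multiplicity at least two. A \emph{branch weight} is a vertex of $\hat Q^+$ whose valence in $\hat Q^+$ is at least three.

\begin{theorem}\label{Thm:Main}
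Let $M$ be a graded $Q$--representation such that:
\begin{enumerate}
\item[(B1)] every branch weight has multiplicity at most three;
\item[(B2)] every branch weight on a cycle of $\hat Q^+$ has multiplicity two.
\end{enumerate}
Let $B=\bigcup_iB(i)$ be a homogeneous basis of $M$. Then the procedure of section~\ref{Sec:ProofMain} yields a family $\mathcal A$ of subsets of $B$ such that, for all $\be$,
\begin{equation}\label{Eq:Main}
\chi_\be(M)=|\{T\in\mathcal A:\ |T\cap B(i)|=e_i\text{ for all }i\in Q_0\}|.
\end{equation}
Whenever $Gr_\be(M)$ is non--empty,
\begin{equation}\label{Eq:Bounds}
1\leq\chi_\be(M)\leq\prod_{i\in Q_0}\binom{\dim M(i)}{e_i}.
\end{equation}
If no connected component of $\hat Q^+$ is a cycle, then the integral cohomology of every $Gr_\bff(\hat M)$ is free and concentrated in even degrees.
\end{theorem}

There is no condition on the matrices of $\hat M$, nor on the multiplicities of the other weights. If all multiplicities are one, then $\hat Q^+$ is empty and $\mathcal A$ consists of the subsets of $B$ which span a subrepresentation. This is \cite[Theorem~1]{CI}. In general the members of $\mathcal A$ label Schubert cells, and they need not span subrepresentations.

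The trivial grading is allowed, and then the last assertion concerns $Gr_\be(M)$ itself. One may also grade $\hat M$ again and repeat \eqref{Eq:Local}, as in \cite{Ha,JS}. For \eqref{Eq:Main} and \eqref{Eq:Bounds} it then suffices that (B1) and (B2) hold at the last stage. The representations of finite nice length of \cite{JS} are covered by the case in which all multiplicities at the last stage are one.

\subsection{The conflict graph}\label{Sec:Conflict}
Conditions (B1) and (B2) hold if all multiplicities are at most two. In this case the count can be expressed by graphs.

Let $N$ be a representation of any quiver with $\dim N(v)\leq2$ for every vertex $v$, and let $0\leq f_v\leq\dim N(v)$. Each Grassmannian $G_v=Gr_{f_v}(N(v))$ is a point or a projective line. For $v\neq w$ let $R_{vw}\subset G_v\times G_w$ be the set of pairs of subspaces compatible with all arrows between $v$ and $w$. Let $R_{vv}$ be the set of pairs $(x,x)$ with $x$ invariant under the loops at $v$. Repeatedly replace $R_{vw}$ by
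\begin{equation}\label{Eq:Propagate}
\{(x,y)\in R_{vw}:\ (x,z)\in R_{vu}\text{ and }(z,y)\in R_{uw}\text{ for some }z\in G_u\},
\end{equation}
and $R_{wv}$ by the transpose of this set, for all $u,v,w$. These sets are closed subvarieties, so the process stops. From now on $R_{vw}$ denotes the final relation. Put $D_v=\{x:(x,x)\in R_{vv}\}$.

Call $v$ \emph{moving} if $D_v$ has more than one point. We will see that $D_v$ is then a projective line or a pair of points. We will also see that, for two moving vertices, $R_{vw}$ is one of the following:
\begin{itemize}
\item the whole product $D_v\times D_w$;
\item the graph of an isomorphism $D_v\rightarrow D_w$;
\item a \emph{cross} $(\{p\}\times D_w)\cup(D_v\times\{q\})$, with \emph{centre} $(p,q)\in D_v\times D_w$.
\end{itemize}
The second case defines an equivalence relation on the moving vertices.

\begin{definition}
The vertices of the \emph{conflict graph} $\Gamma_\bff(N)$ are representatives of these equivalence classes. Two of them, $v$ and $w$, are adjacent if $R_{vw}$ is a cross.
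\end{definition}

A set of vertices of a graph is \emph{independent} if no two of them are adjacent. The empty set is independent.

\begin{theorem}\label{Thm:Two}
The variety $Gr_\bff(N)$ is non--empty if and only if all the $R_{vw}$ are. In this case it has a decomposition into affine cells $C_I$, indexed by the independent sets $I$ of $\Gamma_\bff(N)$, and
$$
\dim C_I=|\{v\in I: D_v\simeq\PP^1\}|.
$$
Consequently, if $M$ is graded with all multiplicities at most two, then
$$
\chi_\be(M)=\sum_{\substack{\bff\mapsto\be\\ Gr_\bff(\hat M)\neq\emptyset}}|\{\text{independent sets of }\Gamma_\bff(\hat M)\}|.
$$
\end{theorem}

\begin{example}
Take arrows $j\rightarrow0$ for $j\in[1,r]$. Put $\CC^2$ at every vertex, and choose maps of rank one with kernels $q_j$ and pairwise distinct images $p_j$. For $r\geq3$ there is no basis in which these maps are monomial. Let $\bff=(1,\dots,1)$. Then $R_{0j}$ is the cross with centre $(p_j,q_j)$, and \eqref{Eq:Propagate} turns $R_{jl}$ into the cross with centre $(q_j,q_l)$. The conflict graph is complete on $r+1$ vertices, so $\chi_\bff(N)=r+2$. Indeed $Gr_\bff(N)$ is a projective line with $r$ further lines attached.
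\end{example}

\begin{example}
Orient the edges of a simple graph $\Gamma$. Put $\CC^2$ at every vertex and the nilpotent Jordan block on every arrow. For $\bff=(1,\dots,1)$ the conflict graph is $\Gamma$. Hence the Poincar\'e polynomials $\sum b_{2j}q^j$ of the connected non--empty quiver Grassmannians in theorem~\ref{Thm:Two} are exactly the independence polynomials of graphs.
\end{example}

\subsection{Optimality of the bounds}\label{Sec:Sharp}
The next result, applied with the trivial grading, shows that neither (B2) nor (B1) can be relaxed by one, even at weights of valence three.

\begin{theorem}\label{Thm:Sharp}
Every integer is the Euler characteristic of a non--empty quiver Grassmannian $Gr_\bff(N)$ in each of the following classes:
\begin{enumerate}
\item[(a)] all valences are at most three, and $\dim N(v)\leq3$ at the vertices of valence three;
\item[(b)] the quiver is a tree with valences at most three, and $\dim N(v)\leq4$ at the vertices of valence three.
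\end{enumerate}
If the bound on $\dim N(v)$ is imposed at every vertex, the Euler characteristics in each class are still unbounded below.
\end{theorem}

In particular two is the largest uniform bound on the multiplicities which guarantees $\chi_\be(M)\geq0$. We do not classify all the quivers and dimension vectors for which positivity holds. For example it holds for Dynkin and affine quivers in all dimensions \cite{CEFR}. We also do not know whether the fixed loci in theorem~\ref{Thm:Main} always have cell decompositions.

\subsection{Explicit computations for local systems of rank two}\label{Sec:Explicit}
Let $\Delta$ be a quiver with a matrix $g_a\in GL_2(\CC)$ on each arrow. Fix an injection $\iota:\CC^2\rightarrow\CC^n$. Replace each arrow $a:j\rightarrow i$ by two arrows ending at a new vertex, and define a representation $N$ by
$$
N(j)=\CC^2\xrightarrow{\ \iota g_a\ }\CC^n\xleftarrow{\ \iota\ }\CC^2=N(i).
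$$
Let $\bff$ be $1$ at the old vertices and $k$ at the new ones. For a connected subquiver $C$ of $\Delta$, the products of the $g_a^{\pm1}$ along the closed walks at a vertex of $C$ form a group. Put $h(C)=2$ if this group is diagonalizable, $h(C)=0$ if it is irreducible, and $h(C)=1$ otherwise.

\begin{proposition}\label{Prop:Local}
We have
$$
\chi_\bff(N)=\sum_{A\subset\Delta_1}\binom{n-2}{k-1}^{|A|}\binom{n-2}{k-2}^{|\Delta_1|-|A|}\prod_Ch(C),
$$
where $C$ runs over the connected components of the quiver $(\Delta_0,A)$.
\end{proposition}

\section{Proof of theorem~\ref{Thm:Main}}\label{Sec:ProofMain}

\subsection{Eliminating a Grassmannian}
By a \emph{Schubert variety} in $Gr_k(V)$ we mean a set, possibly empty, of the form
\begin{equation}\label{Eq:Schubert}
Y=\{U:\ \dim(U\cap F_l)\geq t_l\text{ for }l\in[1,s]\},
\end{equation}
where $F_1\subseteq\dots\subseteq F_s$ are subspaces of $V$ and the $t_l$ are integers. Refine the chain to a complete flag. Then $Y$ is the union of the Schubert cells indexed by
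$$
\Sigma(Y)=\{J\subset[1,\dim V]:\ |J|=k,\ |J\cap[1,\dim F_l]|\geq t_l\text{ for all }l\}.
$$
Let $\{\sigma_J\}$ be the basis of $H^\ast(Gr_k(V),\ZZ)$ dual to the closures of the cells; it does not depend on the flag. The classes $\sigma_J$ with $J\in\Sigma(Y)$ restrict to a basis of $H^\ast(Y,\ZZ)$, and the others restrict to zero. In particular $\Sigma(Y)$ depends only on $Y$. If $k\leq1$ or $k\geq\dim V-1$, then $Gr_k(V)$ is a projective space and its Schubert varieties are its linear subspaces.

Let $S$ be a projective variety and let $Z\subset Gr_k(V)\times S$ be closed. We say that the first factor \emph{can be eliminated} in the following two situations. In each we define a closed subvariety $Z^J\subset S$ for every $k$--subset $J\subset[1,\dim V]$.
\begin{enumerate}
\item[(E1)] Every fibre $Z_y$, $y\in S$, is a Schubert variety, and the sets $Z^J=\{y:J\in\Sigma(Z_y)\}$ are Zariski closed.
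\item[(E2)] $Gr_k(V)=\PP^1$ and $Z\subset\{p_1,p_2\}\times S$ with $p_1\neq p_2$. Here we put $Z^{\{j\}}=\{y:(p_j,y)\in Z\}$ for $j=1,2$.
\end{enumerate}
Call a variety \emph{even} if its integral cohomology is free and concentrated in even degrees.

\begin{lemma}\label{Lemma:Elim}
In both situations $\chi(Z)=\sum_J\chi(Z^J)$. If $Z$ is non--empty, then so is some $Z^J$. If all the $Z^J$ are even, then so is $Z$.
\end{lemma}
\begin{proof}
The second assertion is clear, and so is the case (E2). In the case (E1) let $\pi:Z\rightarrow S$ be the projection. By proper base change, the stalk of $\bigoplus_qR^q\pi_\ast\ZZ$ at $y$ is $H^\ast(Z_y,\ZZ)$. So $\sigma_J$ defines a section of this sheaf with support $Z^J$. These sections give a map
$$
\bigoplus_J\ZZ_{Z^J}\longrightarrow\bigoplus_qR^q\pi_\ast\ZZ
$$
which is an isomorphism on stalks. The second page of the Leray spectral sequence is therefore $\bigoplus_JH^\ast(Z^J,\ZZ)$, with the summand $J$ in the even row $\deg\sigma_J$. This gives the formula for $\chi(Z)$. If the $Z^J$ are even, the sequence degenerates by parity and $Z$ is even.
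\end{proof}

\begin{definition}
A closed subvariety $Z$ of a product of Grassmannians is \emph{eliminable} if the product has no factors, or if some factor can be eliminated so that all the $Z^J$ are eliminable.
\end{definition}

Fix such a sequence of eliminations. Choosing a subset $J_v$ for every factor $v$, we end with a point or with the empty set. In the first case we call the tuple $(J_v)$ \emph{admissible}. By lemma~\ref{Lemma:Elim}, an eliminable variety is even, and its Euler characteristic is the number of admissible tuples. This number is positive if the variety is non--empty.

Our varieties are defined by lists of closed conditions. To eliminate a factor it suffices to consider the conditions in which it occurs. The remaining conditions only make some fibres empty, and they are inherited by every $Z^J$.

\subsection{Crossing an arrow}
Consider Schubert varieties $Y(x)$ as in \eqref{Eq:Schubert} depending on $x\in\PP^1$. We call $Y(x)$ a \emph{simple family} if it has one of the following forms.
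\begin{enumerate}
\item[(F1)] The $t_l$ are constant, and so are the $F_l$ except for one index $h$ with $1<h<s$. The space $F_{h+1}/F_{h-1}$ has dimension two, and $x\mapsto F_h(x)/F_{h-1}$ is an isomorphism $\PP^1\rightarrow\PP(F_{h+1}/F_{h-1})$.
\item[(F2)] The $F_l$ are constant. There is a point $p$ such that the integers have constant values $t_l$ for $x\neq p$, and values $t_l'\leq t_l$ for $x=p$.
\end{enumerate}
Constant families have the form (F2). A simple family defines a closed subvariety of $\PP^1\times Gr_k(V)$.

\begin{lemma}\label{Lemma:Arrow}
Let $a$ be a linear map $V\rightarrow V'$ or $V'\rightarrow V$, and let $Y\subset Gr_k(V)$ be a Schubert variety. Let $Z\subset Y\times Gr_{k'}(V')$ consist of the pairs $(U,U')$ with $aU\subset U'$, respectively $aU'\subset U$. Then $Gr_k(V)$ can be eliminated by (E1), and every $Z^J$ is a Schubert variety. If $Y$ varies in a simple family, then so does every $Z^J$.
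\end{lemma}
\begin{proof}
Passing to annihilators reverses the direction of $a$. It preserves Schubert varieties and simple families, because
$$
\dim(U^\perp\cap F^\perp)=\dim(U\cap F)+\dim V-\dim U-\dim F,
$$
and it relabels the Schubert cells by a fixed bijection. So we may assume $a:V\rightarrow V'$. We may also assume $F_s=V$ and $t_s=k$.

Put $K=a^{-1}(U')$. The fibre of $Z$ over $U'$ is the Schubert variety defined by the chain $F_l\cap K$ and the integers $t_l$; the last condition says that $U\subset K$. Fix $J$. Let $n_l$ be the least $n\geq0$ with $|J\cap[1,n]|\geq t_l$, or $\dim V+1$ if there is none. Then $U'\in Z^J$ if and only if $\dim(F_l\cap K)\geq n_l$ for all $l$. This is equivalent to
\begin{equation}\label{Eq:New}
\dim(U'\cap aF_l)\geq n_l-\dim(F_l\cap\ker a)\qquad\text{for all }l.
\end{equation}
Hence $Z^J$ is a Schubert variety.

Since $n_l$ is a non--decreasing function of $t_l$, the form (F2) is preserved. For a family of the form (F1), let $c=\dim(aF_{h+1}/aF_{h-1})$. If $c=2$, then \eqref{Eq:New} has the form (F1). If $c=0$, it does not depend on $x$.

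If $c=1$, there is a unique $p$ with $aF_h(p)=aF_{h-1}$, and $aF_h(x)=aF_{h+1}$ for $x\neq p$. For a suitable integer $t$, the $h$--th condition in \eqref{Eq:New} reads
\begin{align*}
\dim(U'\cap aF_{h+1})&\geq t&&\text{if }x\neq p,\\
\dim(U'\cap aF_{h-1})&\geq t-1&&\text{if }x=p.
\end{align*}
The first inequality implies the second. So we may impose the second for all $x$, and the first in addition for $x\neq p$. This is a family of the form (F2).
\end{proof}

\subsection{Products of projective lines}
For $t\in\CC\cup\{\infty\}$ we define a ternary operation $m_t$ on any projective line. If two of the points $x,y,z$ coincide, $m_t(x,y,z)$ is the repeated point. Otherwise $m_t(x,y,z)=g(t)$, where $g$ is the projective isomorphism with $g(\infty)=x$, $g(0)=y$ and $g(1)=z$. Thus $m_\infty(x,y,z)$ equals $y$ if $y=z$, and $x$ otherwise. This is the dual discriminator of \cite{FP}.

A closed subvariety of a product of projective lines and points is \emph{$m$--closed} if it is preserved by all the $m_t$, applied coordinatewise. This property is preserved by intersections, and by images and preimages under coordinate projections. Points are $m$--closed. So are graphs of isomorphisms, since isomorphisms commute with $m_t$. So is the set $\{(x,y):x=p\text{ or }y=q\}$, since two of any three of its points satisfy the same equation.

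\begin{lemma}\label{Lemma:Lines}
Let $X$ be $m$--closed, and let $X_v$ be its image in the factor $v$.
\begin{enumerate}
\item $X_v$ is a projective line or has at most two points.
\item Every non--empty fibre of the map which forgets the coordinate $v$ is a point or all of $X_v$.
\item The factor $v$ can be eliminated so that all the $X^J$ are $m$--closed.
\end{enumerate}
\end{lemma}
\begin{proof}
If $X_v$ contains three distinct points $x,y,z$, it contains every $m_t(x,y,z)$. This proves (1).

Write the coordinate $v$ first. Suppose that $(y,\xi)$ and $(z,\xi)$ lie in $X$ with $y\neq z$. For any $(x,\xi')\in X$ we get
$$
(x,\xi)=m_\infty\big((x,\xi'),(y,\xi),(z,\xi)\big)\in X .
$$
This proves (2).

For (3) we may assume that the factor is a line. The slices $\{\xi:(x,\xi)\in X\}$ are $m$--closed. If $X_v$ has exactly two points, we use (E2). Otherwise all fibres are Schubert varieties, by (1) and (2), and we use (E1). Then $X^{\{1\}}$ is the projection of $X$, and $X^{\{2\}}$ is the intersection of all the slices.
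\end{proof}

\subsection{The order of elimination}

\begin{proposition}\label{Prop:Elim}
Let $N$ be a representation of a connected quiver which is not a cycle, and put $G_v=Gr_{f_v}(N(v))$. Suppose that at every vertex $v$ of valence at least three $G_v$ is a projective space, of dimension at most one if $v$ lies on a cycle. Then $Gr_\bff(N)\subset\prod_vG_v$ is eliminable.
\end{proposition}
\begin{proof}
We write $U_v$ for the coordinate in $G_v$.

\emph{Step 1: the vertices of valence two on cycles.} Every cycle contains a vertex of valence at least three. So the arrows which lie on cycles are partitioned into unoriented paths $v_0,v_1,\dots,v_r$ whose inner vertices have valence two and whose ends have valence at least three. We allow $v_0=v_r$. By hypothesis $G_{v_0}$ and $G_{v_r}$ are lines or points.

Fix such a path and put $x=U_{v_0}$. If $G_{v_0}$ is a line, then $Y(x)=\{x\}$ is a simple family. By lemma~\ref{Lemma:Arrow} with $J=\{1\}$, the condition imposed by the first arrow has the form $U_{v_1}\in Y_1(x)$ for a simple family $Y_1$. If $G_{v_0}$ is a point, the same holds with a constant family, and the families below are constant too.

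We eliminate $v_1,\dots,v_{r-1}$ in turn by lemma~\ref{Lemma:Arrow}. For every choice of the subsets $J$, the conditions along the path are replaced by a single condition $U_{v_r}\in Y_r(x)$, where $Y_r$ is a simple family.

This condition on $(x,U_{v_r})$ is $m$--closed. In the form (F1) it defines the empty set, the whole product or the graph of an isomorphism. In the form (F2) it defines $(\PP^1\times Y)\cup(\{p\}\times Y')$, where $Y\subset Y'$ are Schubert varieties in $G_{v_r}$. Such a set is a product of $m$--closed sets or a cross. If $v_0=v_r$ we intersect with the diagonal, which is $m$--closed.

We do this for all the paths.

\emph{Step 2: the remaining vertices.} Call an arrow a \emph{bridge} if it lies on no cycle. Deleting the bridges cuts the quiver into connected pieces. These are the vertices of a tree whose edges are the bridges. After Step 1 there are two kinds of piece:
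\begin{enumerate}
\item[(i)] a single vertex which lies on no cycle;
\item[(ii)] a collection of lines and points, subject to an $m$--closed condition.
\end{enumerate}
No end of a bridge was eliminated in Step 1.

Root the tree at a piece which meets at most one bridge. We eliminate the pieces in order of decreasing distance from the root. We claim that each piece other than the root leaves behind one Schubert condition, at the other end of its bridge towards the root. So assume that the pieces already eliminated have left such conditions on the current piece.

In case (i), let $v$ be the vertex. If its valence is at most two, it has received at most one Schubert condition. Otherwise $G_v$ is a projective space, and the conditions received define a linear subspace. In both cases $U_v$ ranges over a Schubert variety. We eliminate $v$ by lemma~\ref{Lemma:Arrow}, applied to the bridge towards the root. At the root we take $V'=0$.

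In case (ii), the conditions received are $m$--closed. Let $v$ be the vertex which carries the bridge towards the root, or any vertex if the piece is the root. By lemma~\ref{Lemma:Lines} we can eliminate all the other vertices of the piece. What remains is an $m$--closed subset of $G_v$. If it is a Schubert variety, we apply lemma~\ref{Lemma:Arrow}. Otherwise it is a pair of points and we use (E2). Each of the two points imposes a Schubert condition across the bridge.

This proves the claim, and shows that all the factors can be eliminated.
\end{proof}

\subsection{Cycles}\label{Sec:Cycles}
For a quiver whose underlying graph is a cycle we use known results. Its indecomposable representations are string modules and band modules.

The strings run around the cycle in one direction, so they are orientable in the sense of \cite{CI}. They therefore have a grading with multiplicities one \cite[Section~3]{CI}, and $\chi_\bff$ counts their coordinate subrepresentations.

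A band module has the space $\CC^n$ at every vertex, invertible maps, and a single Jordan block as monodromy. Number the vertices cyclically. Haupt's formula \cite{Ha} for such a module can be written as
$$
\chi_\bff=\prod_{i\rightarrow i+1}\binom{n-f_i}{f_{i+1}-f_i}\prod_{i\leftarrow i+1}\binom{f_i}{f_{i+1}},
$$
with one factor for each arrow. This counts the tuples of $f_i$--subsets $J_i\subset[1,n]$ such that $J_{i+1}\supset[1,f_i]$ for the arrows $i\rightarrow i+1$, and $J_{i+1}\subset[1,f_i]$ for the arrows $i\leftarrow i+1$. If $Gr_\bff$ is non--empty, then $\bff$ does not decrease along any arrow, and the product is positive.

For a direct sum of indecomposables, let a torus scale the summands. Its fixed points are the direct sums of subrepresentations of the summands. We number the bases of the summands consecutively and combine the above subsets. In this way, for every representation of a cycle, $\chi_\bff$ counts a set of tuples of $f_i$--subsets, and this set is non--empty if $Gr_\bff$ is. We call these tuples admissible as well.

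\subsection{Conclusion of the proof}
Fix a dimension vector $\bff\leq\mathbf{dim}\,\hat M$ for $\hat Q$. Let $N'$ be the subrepresentation of $\hat M$ generated by the one--dimensional spaces $\hat M(w)$ with $f_w=1$. Let $N''$ be the largest subrepresentation which vanishes at the weights $w$ of multiplicity one with $f_w=0$. Every point of $Gr_\bff(\hat M)$ lies between $N'$ and $N''$. So either $Gr_\bff(\hat M)$ is empty, or $N'\subset N''$ and
$$
Gr_\bff(\hat M)\simeq Gr_{\bff-\mathbf{dim}\,N'}(N''/N').
$$
The representation $N''/N'$ is supported on $\hat Q^+$. Hence the right hand side is a product over the connected components of $\hat Q^+$.

A Grassmannian of a space of dimension at most three is a projective space. By (B1) and (B2), proposition~\ref{Prop:Elim} therefore applies to every component which is not a cycle. Section~\ref{Sec:Cycles} applies to the other components. So $\chi_\bff(\hat M)$ is the number of tuples $(J_w)$ which are admissible on each component. This number is positive if $Gr_\bff(\hat M)$ is non--empty. If no component is a cycle, $Gr_\bff(\hat M)$ is even.

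Number the elements of $B$ of each weight $w$ by $1,2,\dots$, and put $c_w=\dim N'(w)$. To an admissible tuple we attach the subset of $B$ whose part of weight $w$ is
$$
[1,c_w]\cup(c_w+J_w),
$$
where $J_w=\emptyset$ outside $\hat Q^+$. This part has $f_w$ elements, so the subset determines both $\bff$ and the tuple. Let $\mathcal A$ be the family of all these subsets, for all $\bff$. Then \eqref{Eq:Main} follows from \eqref{Eq:Local}, and it gives the upper bound in \eqref{Eq:Bounds}. If $Gr_\be(M)$ is non--empty, then so is some $Gr_\bff(\hat M)$ with $\bff\mapsto\be$, which gives the lower bound. \qed

\section{Proof of theorem~\ref{Thm:Two}}

Put $X=Gr_\bff(N)$. Consider an arrow between two vertices whose factors are lines. It imposes no condition if it has rank zero, a cross if it has rank one, and the graph of an isomorphism if it has rank two. For a loop we intersect with the diagonal. If one of the factors is a point, the arrow imposes a Schubert condition on the other. So the initial relations are $m$--closed. The operation \eqref{Eq:Propagate} preserves this property. It also preserves the description
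$$
X=\{(x_v):\ (x_v,x_w)\in R_{vw}\text{ for all }v,w\}.
$$
The final relations are unchanged by \eqref{Eq:Propagate}. Applying this to triples with a repeated vertex, we see that $R_{vw}\subset D_v\times D_w$ and that $R_{vw}$ projects onto both factors.

\begin{lemma}[cf.~\cite{FP,CCJ}]\label{Lemma:Extend}
Suppose that no $R_{vw}$ is empty. Let $S$ be a set of vertices, and let $(x_v)_{v\in S}$ satisfy $(x_v,x_w)\in R_{vw}$ for all $v,w\in S$. Then $(x_v)_{v\in S}$ extends to a point of $X$.
\end{lemma}
\begin{proof}
It suffices to add one vertex $u\notin S$. By lemma~\ref{Lemma:Lines}(2), each set $\{z:(x_v,z)\in R_{vu}\}$ with $v\in S$ is a point or all of $D_u$. Any two of these sets meet, because \eqref{Eq:Propagate} changes nothing. Hence they have a common point in $D_u$.
\end{proof}

This proves the criterion for $X\neq\emptyset$. Assume from now on that $X\neq\emptyset$. The lemma shows that $D_v$ and $R_{vw}$ are the projections of $X$. By lemma~\ref{Lemma:Lines}(1), $D_v$ is a line or a pair of points for every moving vertex $v$.

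We next verify the three alternatives of section~\ref{Sec:Conflict}. Let $v$ and $w$ be moving. If all fibres of both projections of $R_{vw}$ are points, then $R_{vw}$ is the closed graph of a bijection, and hence of an isomorphism. Otherwise, by lemma~\ref{Lemma:Lines}(2) and symmetry, we may assume that $\{p\}\times D_w\subset R_{vw}$. Choose $(x,q)\in R_{vw}$ with $x\neq p$. The fibre over $q$ contains $p$ and $x$, so $R_{vw}$ contains the cross with centre $(p,q)$. Suppose that it also contains a point $(x',y')$ outside this cross. Then the fibre over $x'$ contains $q$ and $y'$, so it is $D_w$. The fibre over any point of $D_w$ then contains $p$ and $x'$, so $R_{vw}=D_v\times D_w$.

The coordinates outside $\Gamma=\Gamma_\bff(N)$ are constant, or are obtained from coordinates in $\Gamma$ by isomorphisms. We therefore identify $X$ with the subvariety of $\prod_{v\in\Gamma}D_v$ defined by the crosses.

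Fix a point $o\in X$. Suppose that $R_{vw}$ is a cross with centre $(p,q)$, so that $o_v=p$ or $o_w=q$. We write $w\prec v$ if $o_v=p$ and $o_w\neq q$. The relations $w\prec v$ and $v\prec w$ exclude each other. For distinct $v,w\in\Gamma$ we claim that
\begin{equation}\label{Eq:Order}
w\prec v\iff\text{every }x\in X\text{ with }x_v\neq o_v\text{ has }x_w\neq o_w .
\end{equation}
Indeed, if $w\prec v$ and $x_v\neq o_v$, then $x_w=q\neq o_w$. Conversely, the right hand side implies that $R_{vw}$ does not contain $D_v\times\{o_w\}$. So $R_{vw}$ is a cross with $q\neq o_w$, and then $p=o_v$. It follows from \eqref{Eq:Order} that $\prec$ is a strict partial order.

For $x\in X$ let $\operatorname{supp}(x)=\{v\in\Gamma:x_v\neq o_v\}$. This set is closed downwards. Let $I(x)$ be the set of its maximal elements. If two vertices $v,w$ of $\operatorname{supp}(x)$ are adjacent, then $(o_v,o_w)$ is not the centre of their cross, so they are comparable. Hence $I(x)$ is independent.

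Conversely, let $I$ be independent. It is an antichain, since comparable vertices are adjacent. Let $\bar I$ be its downward closure, and put
$$
C_I=\{x\in X:I(x)=I\}=\{x\in X:\operatorname{supp}(x)=\bar I\}.
$$
On $C_I$ all coordinates outside $I$ are constant. Those outside $\bar I$ agree with $o$, and those in $\bar I\setminus I$ are prescribed by the centre of a cross.

We show that the coordinates in $I$ can be any points $x_v\in D_v\setminus\{o_v\}$. By lemma~\ref{Lemma:Extend} such points extend to some $x'\in X$, and $\operatorname{supp}(x')\supset\bar I$. Let $x$ agree with $x'$ on $\bar I$ and with $o$ elsewhere. To see that $x\in X$, we need only consider a cross $R_{vw}$, with centre $(p,q)$, where $v\in\bar I$ and $w\notin\bar I$. Since $w\not\prec v$, we have $o_w=q$. So $(x_v,x_w)\in R_{vw}$. We conclude that
$$
C_I\simeq\prod_{v\in I}(D_v\setminus\{o_v\}),
$$
which is an affine space of the stated dimension.

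The sets $C_I$ partition $X$. The points of $\overline{C_I}\setminus C_I$ have support strictly contained in $\bar I$. So ordering the $C_I$ by $|\bar I|$ gives a filtration of $X$ by closed subvarieties. The formula for $\chi_\be(M)$ now follows from \eqref{Eq:Local}. \qed

\section{Proof of theorem~\ref{Thm:Sharp}}

Let $Y$ be a vertex carrying $\CC^2$, with $f_Y=1$, and let $\lambda\in\CC$. We give two representations containing this vertex whose quiver Grassmannian is the curve
\begin{equation}\label{Eq:Cover}
y_0x_1^2=(y_1-\lambda y_0)x_0^2\quad\text{in }\PP^1\times\PP^1,
\end{equation}
where $[y_0:y_1]$ is the subspace at $Y$. This curve is a double cover of the line with coordinate $y=y_1/y_0$, branched over $\lambda$ and $\infty$.

\emph{Construction (a).} Take a vertex $X$ carrying $\CC^2$ with $f_X=1$, and a vertex $W$ carrying $\CC^3$ with $f_W=2$. Two arrows $X\rightarrow W$ send $(x_0,x_1)$ to $(x_0,x_1,0)$ and to $(0,x_0,x_1)$. For $x\neq0$ these vectors span the kernel of the linear form $(x_1^2,-x_0x_1,x_0^2)$. An arrow $Y\rightarrow W$ sends $(y_0,y_1)$ to $(y_0,0,\lambda y_0-y_1)$. This vector lies in that kernel exactly when \eqref{Eq:Cover} holds.

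\emph{Construction (b).} Take vertices $W$ and $W'$ carrying $\CC^2\otimes\CC^2$, with $f_W=f_{W'}=2$, joined by the identity. Take vertices $L_1,L_2,L_3$ carrying $\CC^2$, with $f_{L_j}=1$, and arrows $L_1\rightarrow W$, $L_2\rightarrow W$, $L_3\rightarrow W'$. The $j$--th arrow acts by $x\mapsto\ell_j\otimes x$, where $\ell_1,\ell_2$ is a basis of $\CC^2$ and $\ell_3=\ell_1+\ell_2$. In a subrepresentation of this dimension vector, the three lines at the $L_j$ must be the same line $\CC x$, and the plane at $W$ and $W'$ is $\CC^2\otimes x$.

Add a vertex $P$ carrying the three--dimensional space of symmetric tensors, with $f_P=1$, and the inclusion $P\rightarrow W'$. The line at $P$ is then spanned by $x\otimes x$. Finally let $P\rightarrow Y$ be the linear map with $x\otimes x\mapsto(x_0^2,\,x_1^2+\lambda x_0^2)$. This again gives \eqref{Eq:Cover}, and the quiver is a tree.

\emph{Assembling the pieces.} Let $n,r\geq1$. Take a path
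$$
Y_1\rightarrow Y_2\rightarrow\dots\rightarrow Y_n\rightarrow E,
$$
with $\CC^2$ at each $Y_j$, with $\CC^r$ at $E$, and with $\bff$ equal to $1$ at all these vertices. The last map has rank one and kernel $y=\infty$, and the other maps are identities. Choose distinct $\lambda_1,\dots,\lambda_n\in\CC$. At each $Y_j$ attach construction (a), respectively (b), with $\lambda=\lambda_j$. The resulting representation $N$ lies in class (a), respectively (b). For $r=1$ the bound on the dimension holds at every vertex.

Project $Gr_\bff(N)$ to the common subspace $y\in\PP^1$ at the vertices $Y_j$. The fibre over $\infty$ is $\PP^{r-1}$. The fibre over each $\lambda_j$ has $2^{n-1}$ points. Every other fibre has $2^n$ points. Hence
$$
\chi_\bff(N)=r+n\,2^{n-1}+(1-n)\,2^n=r-(n-2)\,2^{n-1}.
$$
This takes every integer value, and it is unbounded below for $r=1$. \qed

\section{Proof of proposition~\ref{Prop:Local}}

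Forget the subspaces at the new vertices. Over a tuple of lines $(x_i)_{i\in\Delta_0}$, an arrow $a:j\rightarrow i$ contributes the Grassmannian of $k$--dimensional subspaces of $\CC^n$ which contain $\iota(g_ax_j+x_i)$. Its Euler characteristic is $\binom{n-2}{k-2}$ if $g_ax_j\neq x_i$, and
$$
\binom{n-1}{k-1}=\binom{n-2}{k-2}+\binom{n-2}{k-1}
$$
otherwise. We expand the product of these numbers over the arrows and integrate with respect to $\chi$. The term of $A\subset\Delta_1$ is the stated product of binomial coefficients, multiplied by the Euler characteristic of
$$
\{(x_i):\ g_ax_j=x_i\text{ for all }a:j\rightarrow i\text{ in }A\}.
$$
This variety is the product, over the components $C$ of $(\Delta_0,A)$, of the sets of lines invariant under the group of $C$. Such a set is $\PP^1$ or a pair of points if the group is diagonalizable. It is empty if the group is irreducible, and it is a point otherwise. So its Euler characteristic is $h(C)$. \qed

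\end{document}
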